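# Simple Spectrum of the Laplacian of Random Simplicial Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every dimension $d\ge2$ the Laplacian of the Linial–Meshulam complex $Y_d(n,p)$, restricted to the space of cycles, has simple spectrum with high probability whenever $n^{-c}\le p\le 1-n^{-c}$. The result persists for independent nondegenerate weights on the faces and after adding any deterministic symmetric operator. The main ingredient is a bound on the zeros of eigenvectors: for fixed $p$, the coboundary of every eigenvector vanishes on only polylogarithmically many faces.

## 1. Introduction

Babai asked whether the adjacency matrix of a typical graph has distinct eigenvalues. Tao and Vu [21] proved that it does, and later work gave gap estimates [15], an extension to sparse graphs [13], and exponentially small failure probability for Wigner matrices [2]. The graph Laplacian is harder, because its diagonal is determined by its other entries. It was treated by Christoffersen, Luh, Nguyen and Wang.

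**Theorem 1.1** ([3, Theorem 1.2]). *Fix $0<p<1$ and $A>0$, and let $\delta\ge n^{-A}$. Any given gap between consecutive Laplacian eigenvalues of $G(n,p)$ is at most $\delta n^{-1/2}$ with probability $O(n^{o(1)}\delta)$. In particular, the spectrum is simple with high probability.*

This paper settles the question of simplicity in higher dimensions. Fix $d\ge2$. We call the $(d+1)$-subsets of $[n]$ *cells* and the $d$-subsets *ridges*, and write $M=\binom n{d+1}$ and $N=\binom nd$ for their numbers. The complex $Y=Y_d(n,p)$ of Linial–Meshulam [11] and Meshulam–Wallach [14] has a complete $(d-1)$-skeleton and contains each cell independently with probability $p$. The boundary of a cell $\sigma=\{x_0<\dots<x_d\}$ and the (upper) Laplacian of $Y$ are
$$b_\sigma=\sum_{i=0}^d(-1)^i\,\mathbf 1_{\sigma\setminus x_i}\in\mathbb R^N,\qquad L_Y=\sum_{\sigma\in Y}b_\sigma b_\sigma^T .$$
For $d=1$ this is the Laplacian of $G(n,p)$.

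The boundaries of all $M$ cells span the *cycle space* $\mathcal Z$, of dimension $D=\binom{n-1}d$. On $\mathcal Z^\perp$ the operator $L_Y$ vanishes, and the full Hodge Laplacian equals $n$ times the identity, whatever $Y$ is. On $\mathcal Z$ the two operators agree. The question is therefore whether any eigenvalue is repeated on $\mathcal Z$.

Much is known about this spectrum on larger scales. Gundert and Wagner [9] proved concentration results for it, and Fountoulakis and Przykucki [7] located the spectral gap. Knowles and Rosenthal [10] proved a semicircle law for the related adjacency operator. Recently Dong [4] showed that, for fixed $p$, the rescaled eigenvalue distribution of $L_Y$ on $\mathcal Z$ converges to the free convolution of a Gaussian and a semicircle. This bounds the multiplicities by $o(n^d)$. We know of no earlier result excluding repeated eigenvalues for any $d\ge2$.

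The continuous version of the question has a long history. Uhlenbeck [22] proved that the Laplacian on functions has simple spectrum for a generic metric. For differential forms the answer depends on the dimension. The nonzero eigenvalues on $1$-forms of a $3$-manifold are generically simple [5], while those on coexact $2$-forms of a $5$-manifold are generically double [8]. In applications, Hodge Laplacians are used to decompose flows on the edges of a complex [19], and the eigenmodes are determined up to sign only when the eigenvalues are simple.

Our main result is the following.

**Theorem 1.2** (Simple spectrum). *For every $d\ge2$ there is a constant $C$ such that, for all $n>d$ and $0<p<1$, with $q=\min(p,1-p)$,*
$$\mathbb P\big(L_Y\text{ has a repeated eigenvalue on }\mathcal Z\big)\le\frac1n\Big(\frac{\log n}{q}\Big)^{C}.$$

For fixed $p$ the bound is $n^{-1+o(1)}$, and it tends to zero throughout $n^{-c}\le p\le1-n^{-c}$ for some $c=c(d)>0$. In this range the nonzero singular values of the top boundary map of $Y$ are therefore distinct with high probability.

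**Notations.** Implied constants in $O(\cdot)$, $\ll$ and $\gg$ depend only on $d$, and $o(\cdot)$ refers to $n\to\infty$. Operators act on $\mathcal Z$, and from now on orthogonal complements are taken inside $\mathcal Z$. For $u\in\mathcal Z$ we write $u(e)$ for its coordinate at a ridge $e$, and $\delta u(\sigma)=\langle b_\sigma,u\rangle$ for its coboundary. A cell $\sigma$ is a *zero* of $u$ if $\delta u(\sigma)=0$. We abbreviate $e\cup\{x\}$ to $e\cup x$.

## 2. Additional Main Results and Our Approach

### 2.1. General Weights

Let $H$ be any deterministic symmetric operator on $\mathcal Z$, let $0<q\le1/2$, and put
$$L=H+\sum_\sigma X_\sigma b_\sigma b_\sigma^T,\tag{2.1}$$
where the $X_\sigma$ are independent real random variables with $\sup_a\mathbb P(X_\sigma=a)\le1-q$.

**Theorem 2.1.** *The bound of Theorem 1.2 holds for the operator $L$ in (2.1).*

No moment or norm assumption is needed. For example, the theorem applies when one starts from an arbitrary set of cells and changes the status of each cell independently with probability $q$.

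The usual route to such a statement, taken in [15, 21], deletes one row and column. A repeated eigenvalue survives in the minor, and the deleted column is then independent of that eigenvalue and its eigenvector. For graph Laplacians, [3] recovers this independence by reshuffling the neighbors of two vertices, which changes only one row and column in a rotated basis. For $d\ge2$ the same operation changes on the order of $n^{d-1}$ rows, so it no longer preserves a double eigenvalue.

We use instead the fact that there are many more cells than eigenvalues. If $\lambda$ is a repeated eigenvalue and we change the weight of a cell $\sigma$, then $\lambda$ is still an eigenvalue, and typically its whole eigenspace is orthogonal to $b_\sigma$. On the other hand, if every eigenvector has at most $K$ zeros, then at most $NK$ cells are orthogonal to an eigenspace. Since $M/N$ has order $n$, it suffices to prove such a bound with $K$ much smaller than $qn$. A count of this kind was used in [23] to deduce bounded multiplicity for Bernoulli Schrödinger operators from a bound on the zeros of their eigenfunctions.

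### 2.2. Zeros of Eigenvectors

**Theorem 2.2** (Few zeros). *There is $C=C(d)$ such that, with probability at least $1-\exp(-(\log n/q)^2)$, every eigenvector of the operator (2.1) has at most $(\log n/q)^C$ zeros.*

One consequence is a counterpart for complexes of the controllability of random graphs [16].

**Corollary 2.3.** *Fix a cell $\sigma$ and let $q=\min(p,1-p)$. With probability at least $1-(\log n/q)^C/n$, the vectors $b_\sigma,L_Yb_\sigma,L_Y^2b_\sigma,\dots$ span $\mathcal Z$.*

### 2.3. No-Gaps Delocalization and Prescribed Zeros

By Fact 3.1 below, it is enough to consider the *two-point model*
$$L=H+\sum_\sigma w_\sigma\xi_\sigma b_\sigma b_\sigma^T.\tag{2.2}$$
Here the $w_\sigma\neq0$ are deterministic, and the $\xi_\sigma\in\{0,1\}$ are independent with $q\le\mathbb P(\xi_\sigma=1)\le1-q$. Set
$$\kappa=\frac1{100(d+1)},\qquad \varepsilon=n^{-\kappa}.$$
Call a vector or a subspace *sparse* if it is supported on a single set of at most $n^{1/3}$ ridges. Let $\mathcal N$ be the event that, for every $\lambda\in\mathbb R$, every nonzero $u\in\mathcal Z$ with $(L-\lambda)u$ sparse has at most $\varepsilon M$ zeros.

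**Theorem 2.4** (No-gaps delocalization). *In the model (2.2), if $q\ge4\varepsilon$ and $n$ is large, then $\mathbb P(\mathcal N)\ge1-\exp(-n^{1/3})$.*

This is a qualitative form of the property introduced by Rudelson and Vershynin [18]. It still allows far too many zeros, but it shows that any set of zeros named in advance is unlikely.

**Theorem 2.5** (Prescribed zeros). *Consider (2.2) with $q\ge4\varepsilon$. Let $E,F\subset\mathcal Z$ be deterministic sparse subspaces with $j=\dim F-\dim E\ge1$. Then*
$$\mathbb P\big(\mathcal N\text{ holds, and }(L-\lambda)y\in E\text{ for some }\lambda\in\mathbb R,\ 0\ne y\in F^\perp\big)\le2(j+2)Ne^{-qj/2}.$$

This bound cannot pay for a union bound over the locations of the zeros, which costs a factor $M$ per zero. We use it indirectly.

Suppose that an eigenvector $v$ is orthogonal to an $r$-dimensional sparse space $E$. Each solution of $(L-\lambda)y\in E$ gives a linear dependence among the eigenvalue equations restricted to $E^\perp$. Theorem 2.5 lets us choose these dependences so that almost $r$ equations, each with its own random variables, follow from equations that do not involve those variables. The probability of each such coincidence is at most a concentration probability $\rho$ attached to $v$.

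If $\rho$ is very small, we let $E$ be spanned by zeros of $v$. Otherwise the coboundary of $v$ satisfies many short linear relations, each of which can be specified at a cost much smaller than $1/\rho$, and we let these span $E$. For graphs, the combination of no-gaps delocalization with a local analysis of arithmetic structure appears in [3].

### 2.4. Further Remarks

We do not prove a polynomial lower bound on the gaps. We also do not reach very sparse complexes, since Section 6 needs small vertex sets in which each ridge lies in many cells of $Y$. Some lower bound on $p$ is necessary: for $p\le(d-\eta)\log n/n$ with $\eta>0$ fixed, the uncovered ridges make $0$ a repeated eigenvalue on $\mathcal Z$ with high probability. It would be interesting to know whether this is the only obstruction.

## 3. Supporting Lemmas

We start with the Bernoulli decomposition (compare [1]).

**Fact 3.1.** *It suffices to prove Theorems 2.1 and 2.2 for the model (2.2).*

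*Proof.* For $X=X_\sigma$ let $a_0=\inf\{a:\mathbb P(X\le a)\ge q/2\}$. Then $q/2\le\mathbb P(X\le a_0)\le1-q/2$. Take independent variables $A,B,\xi$, where $A$ and $B$ have the laws of $X$ conditioned on $X\le a_0$ and on $X>a_0$, and $\xi$ is Bernoulli with mean $\mathbb P(X>a_0)$. Then $X$ has the law of $A+(B-A)\xi$, and $B-A>0$. Conditioning on all the variables $A$ and $B$ gives (2.2) with $q/2$ in place of $q$. This affects only $C$. ∎

From now on $L$ is given by (2.2).

**Fact 3.2.** *Let $x\in S\subset[n]$. The vectors $b_\sigma$ with $x\in\sigma\subset S$ form a basis of $F_S:=\operatorname{span}\{b_\sigma:\sigma\subset S\}$. In particular, $\dim F_S=\binom{|S|-1}d$.*

*Proof.* Among these vectors only $b_{e\cup x}$ is nonzero at a ridge $e\not\ni x$, so they are independent. If $x\notin\sigma$, the identity $\partial\partial(\sigma\cup x)=0$ expresses $b_\sigma$ in terms of them. ∎

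We need two classical inequalities. The Loomis–Whitney inequality [12], applied to ordered cells, states that if a set $\mathcal G$ contains all ridges of a set $\Phi$ of cells, then
$$d!\,|\mathcal G|\ge\big((d+1)!\,|\Phi|\big)^{d/(d+1)}.\tag{3.1}$$
The Kolmogorov–Rogozin inequality [17] bounds the atoms of a sum of $\tau\ge1$ independent variables whose atoms are at most $1-q$. Together with the trivial bound, it shows that they are at most
$$\min\{1-q,\ C_0(q\tau)^{-1/2}\},\tag{3.2}$$
where $C_0$ is an absolute constant.

A *row* is a linear form depending affinely on $\lambda\in\mathbb R$. The row at a ridge $e$ is $u\mapsto((L-\lambda)u)(e)$, and it involves only the $\xi_\sigma$ with $\sigma\supset e$. If $R$ is a set of vertices disjoint from $e$, then the variables $\xi_{e\cup x}$, $x\in R$, enter this row through the sum
$$\sum_{x\in R}\xi_{e\cup x}\,a_{e,x}(u),\qquad a_{e,x}(u)=w_{e\cup x}\,b_{e\cup x}(e)\,\delta u(e\cup x).\tag{3.3}$$
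For a fixed vector $u$, let $\rho_{e,R}(u)$ be the largest atom of this sum.

The next lemma replaces a union bound over $\lambda$.

**Lemma 3.3.** *Work on a real vector space of dimension at most $N$. Let $\mathcal A$ be a finite deterministic family of rows, with common kernel $\mathcal K(\lambda)$. Let $g_1,\dots,g_h$ be independent random rows, each taking finitely many values, and put*
$$\pi_i(\lambda)=\mathbb P\big(g_i(\lambda)\text{ vanishes on }\mathcal K(\lambda)\big).$$
*Given $j\ge1$ and $0<\rho\le1$, call $\lambda$ admissible if $\pi_i(\lambda)\le\rho$ for at least $j$ indices $i$. Then the probability that all the $g_i(\lambda)$ vanish on $\mathcal K(\lambda)$ for some admissible $\lambda$ is at most $(h+2)N\rho^{j-1}$.*

*Proof.* Let $r_0$ be the maximal rank of $\mathcal A(\lambda)$. Minors are polynomials in $\lambda$ of degree at most $N$, so the rank is less than $r_0$ on a set $\Lambda_0$ of at most $N$ points. For $\lambda\notin\Lambda_0$, the row $g_i(\lambda)$ vanishes on $\mathcal K(\lambda)$ exactly when all minors of order $r_0+1$ of $\mathcal A(\lambda)$, with $g_i(\lambda)$ appended, vanish. Either this holds for all $\lambda\notin\Lambda_0$, an event we call $E_i$, or it holds on a set $\Lambda_i$ of at most $N$ points determined by $g_i$. Put $\Lambda_i=\emptyset$ on $E_i$.

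Admissible values in $\Lambda_0$ contribute at most $N\rho^j$. Conditioning on $g_i$ shows that admissible values in $\Lambda_i$ contribute at most $N\rho^{j-1}$. In the remaining case every $E_i$ holds and there is an admissible $\lambda\notin\Lambda_0$. Admissibility is deterministic, so we may fix one such $\lambda$ in advance, and this case contributes at most $\rho^j$. ∎

Finally, we need an inverse Littlewood–Offord statement in counting form. The greedy selection below follows the method of Tao and Vu [20], and counting relations rather than progressions is in the spirit of [6].

**Lemma 3.4.** *Let $t\ge16$ be a multiple of $4$, let $k\ge1$ be an integer, and let $0<\rho\le1$ satisfy $2k^2\log(1/\rho)/q\le\sqrt t$. Let $\xi_1,\dots,\xi_t$ be independent Bernoulli variables with means in $[q,1-q]$. There is a family of at most $30^t(k\rho)^{-t/4}$ subspaces of $\mathbb R^t$, each of dimension $t/4$, with the following property. If $a\in\mathbb R^t$ has no zero coordinate and $\sum_i\xi_ia_i$ has an atom of mass at least $\rho$, then $a$ is orthogonal to a member of the family.*

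*Proof.* For $I\subset[t]$ let $\mu_I$ be the law of $\sum_{i\in I}\xi_ia_i$, viewed as an element of $\ell^2(\mathbb R)$. Write $\mu^z$ for the translate of $\mu$ by $z$. Split $[t]$ into two equal halves. By Cauchy–Schwarz, one half $I_0$ satisfies $\|\mu_{I_0}\|^2\ge\rho$. Convolution with a probability measure is a contraction, so $\|\mu_I\|^2\ge\rho$ for all $I\subset I_0$. If $i\notin I$ and $\alpha=\mathbb E\xi_i$, then
$$\|\mu_{I\cup i}\|^2=\|\mu_I\|^2-\alpha(1-\alpha)\|\mu_I-\mu_I^{a_i}\|^2,\qquad \alpha(1-\alpha)\ge q/2.$$

Starting from $I=\emptyset$, add elements of $I_0$ as long as some element multiplies $\|\mu_I\|^2$ by a factor less than $1-q/(2k^2)$. The process stops with $|I|\le\sqrt t$. With $\mu=\mu_I$, every $a_i$ with $i\in I_0\setminus I$ then belongs to
$$T=\{z\in\mathbb R:\|\mu-\mu^z\|\le\|\mu\|/k\}.$$

Every $z$ in the $k$-fold sumset $kT$ satisfies $\|\mu-\mu^z\|\le\|\mu\|$, and hence $\langle\mu,\mu^z\rangle\ge\rho/2$. Since $\sum_z\langle\mu,\mu^z\rangle=1$, we get $|kT|\le2/\rho$. The set $T$ contains $0$ and a nonzero number, so $|kT|\ge k(|T|-1)+1\ge k|T|/2$. Thus $|T|\le4/(k\rho)$. Moreover, each $z\in T$ has $\langle\mu,\mu^z\rangle>0$, so $z=c\cdot a_I$ for some $c\in\{-1,0,1\}^I$.

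Record $I$ and the set of all $c\in\{-2,\dots,2\}^I$ with $c\cdot a_I=0$. This set is determined by at most $|I|$ members that span it, so there are at most $2^t5^t$ records. For $c\in\{-1,0,1\}^I$ and an independent copy $\xi'$ of $\xi$, the record determines
$$\langle\mu,\mu^{c\cdot a_I}\rangle=\mathbb P\big((\xi_I-\xi'_I-c)\cdot a_I=0\big).$$
It also determines which vectors $c$ give the same value of $c\cdot a_I$. Hence it determines a list of at most $4/(k\rho)$ vectors $c$ representing all elements of $T$.

Choose $t/4$ indices in $I_0\setminus I$, which can be done in at most $2^t$ ways. For each chosen index $i$, the vector $\mathbf 1_i-c$ is orthogonal to $a$ for some $c$ in the list. These $t/4$ vectors are linearly independent. The number of possible spans is at most $20^t(4/(k\rho))^{t/4}\le30^t(k\rho)^{-t/4}$. ∎

## 4. No-Gaps Delocalization: Proof of Theorem 2.4

Put $\beta=\varepsilon^2$, and let $\theta\in(0,1-\varepsilon)$ be a multiple of $1/M$. Let $\mathcal B_\theta$ be the event that there are $\lambda$ and $u$ such that $(L-\lambda)u$ is supported on a set $\Omega$ of at most $n^{1/3}$ ridges, and
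$$\Phi=\{\sigma:\delta u(\sigma)\ne0\}$$
has size $\theta M$. It suffices to show that $\mathbb P(\mathcal B_\theta)\le\exp(-n^{2/5})$. For each outcome in $\mathcal B_\theta$ fix such a pair $(\lambda,u)$. We show that $u$ satisfies more independent random equations than it has degrees of freedom.

### 4.1. Unknowns and equations

Some vertex $x_0$ lies in at most $(d+1)\theta M/n=\theta D$ cells of $\Phi$. By Fact 3.2 it lies in at least one, so $m:=\lfloor\theta D\rfloor\ge1$. Choose $m$ cells through $x_0$ that include these. Let $U$ be the space of vectors whose coboundary vanishes on all other cells through $x_0$. Then $u\in U$ and $\dim U=m$, and there are at most $n\binom Nm$ possibilities for $U$.

Let $\mathcal G$ be the set of ridges lying in more than $\beta\theta(n-d)$ cells of $\Phi$. At most $N\beta\theta(n-d)=(d+1)\beta|\Phi|$ cells of $\Phi$ have a ridge outside $\mathcal G$. Applying (3.1) to the other cells of $\Phi$ gives
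$$|\mathcal G|\ge(1-O(\beta))\,\theta^{d/(d+1)}N.\tag{4.1}$$

Let $R$ contain each vertex independently with probability $\beta$, independently of $L$. A ridge $e$ is *$\tau$-active* if $e\cap R=\emptyset$ and $e\cup x\in\Phi$ for at least $\tau$ vertices $x\in R$.

### 4.2. The union bound

Suppose that $a$ and $\tau$ are deterministic and that, for each outcome in $\mathcal B_\theta$, at least $a$ ridges are $\tau$-active with probability at least $\beta/4$ over $R$. Let $\rho$ be the quantity (3.2), and assume that $j:=a-m-n^{1/3}\ge1$. We claim that
$$\mathbb P(\mathcal B_\theta)\le\exp\big(O(n^{1/3}\log n)\big)\binom Nm^2\rho^{\,j-1}.\tag{4.2}$$

Fix $R$, $U$ and $\Omega$. Call a ridge *usable* if it is disjoint from $R$ and does not belong to $\Omega$. All usable rows vanish at $u$. At the value $\lambda$, their restrictions to $U$ are spanned by at most $m$ of them. Let $B$ be a set of exactly $m$ ridges containing the corresponding ones.

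Now fix $B$, and condition on all variables except the $\xi_{e\cup x}$ with $e\notin B$ usable and $x\in R$. Each such cell contains only one ridge disjoint from $R$. Hence the usable rows in $B$ are deterministic, and the other usable rows are independent. Take the former as $\mathcal A$ and the latter as the $g_i$ in Lemma 3.3, working on $U$.

By the choice of $B$, all the $g_i(\lambda)$ vanish on $\mathcal K(\lambda)$. Since $u\in\mathcal K(\lambda)$, every usable $\tau$-active ridge $e\notin B$ has $\pi_e(\lambda)\le\rho_{e,R}(u)\le\rho$. If at least $a$ ridges are active, then at least $j$ ridges are of this kind. The lemma gives the bound $(N+2)N\rho^{j-1}$. Summing over $U$, $\Omega$ and $B$, averaging over $R$, and dividing by $\beta/4$ proves (4.2).

**Case 1: $\theta\le n^{-1/4}$.** Take $\tau=1$. Each ridge of $\mathcal G$ is active with probability at least $(1-\beta)^d\beta\ge\beta/2$. So with probability at least $\beta/4$, at least $\beta|\mathcal G|/4$ of them are active. By (4.1) we may take $a=\beta\theta^{d/(d+1)}N/8$. Since $\theta N\ge m\ge1$,
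$$a\ge\frac\beta8\max\big\{m\theta^{-1/(d+1)},\ N^{1/(d+1)}\big\},\qquad\text{so}\qquad qa\gg\max\{mn^{22\kappa},\ n^{2/3-3\kappa}\}.$$
In particular $j-1\ge a/2$. Using $\rho\le1-q$, we bound (4.2) by
$$\exp\big(O((m+n^{1/3})\log n)-qa/2\big)\le\exp(-n^{1/2}).$$

**Case 2: $\theta>n^{-1/4}$.** Take $\tau=\lceil n^{1/2}\rceil$, so that $\rho\le n^{-1/5}$. For $e\in\mathcal G$, the expected number of $x\in R$ with $e\cup x\in\Phi$ is at least $\beta^2\theta(n-d)\ge n^{2/3}$. By Chernoff's bound, $e$ fails to be active with probability at most $(d+1)\beta$. By Markov's inequality and (4.1), we may take $a=(1-O(\beta))\theta^{d/(d+1)}N$.

Put $\varphi=\theta^{d/(d+1)}(1-\theta)$, and note that $\varphi\ge n^{-1/4}/2$. We have $m\le\theta N$ and $1-\theta^{1/(d+1)}\ge(1-\theta)/(d+1)$, while $\beta=o(1-\theta)$. Therefore
$$j-1\ge\frac{\varphi N}{2(d+1)},\qquad\rho^{j-1}\le\exp(-10\kappa\varphi N\log n).$$

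It remains to bound the binomial coefficient. We have $-\theta\log\theta\le(d+1)\varphi$. The term $-(1-\theta)\log(1-\theta)$ is at most $2\varphi$ when $\theta\le1/2$, and at most $2\kappa\varphi\log n$ otherwise, because $1-\theta>\varepsilon$. Since $m/N=\theta+O(1/n)$, the entropy bound gives
$$\binom Nm^2\le\exp\big((4\kappa+o(1))\varphi N\log n\big).$$
As $\varphi N\gg n^{7/4}$, the right side of (4.2) is again at most $\exp(-n^{1/2})$. ∎

## 5. Prescribed Zeros: Proof of Theorem 2.5

Let $\mathcal B$ be the event in the theorem. Fix an outcome in $\mathcal B$ and a witness $(\lambda,y)$, and put
$$T=(L-\lambda)F^\perp+E,\qquad\text{so that}\qquad\dim T\le D-j.$$
If $z\perp T$, then $(L-\lambda)z\in F$ by symmetry of $L$. Since $\mathcal N$ holds, every nonzero $z\perp T$ has at most $\varepsilon M$ zeros. The same is true of $y$.

Choose cells $\gamma_1,\dots,\gamma_j$ independently and uniformly. Given $\gamma_1,\dots,\gamma_{i-1}$ with $i\le j$, there is a nonzero $z$ orthogonal to $T$ and to $b_{\gamma_1},\dots,b_{\gamma_{i-1}}$. With probability at least $1-2\varepsilon$, the cell $\gamma_i$ is a zero of neither $z$ nor $y$. So with probability at least $(1-2\varepsilon)^j$ both of the following hold:

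1. $b_{\gamma_1},\dots,b_{\gamma_j}$ are linearly independent modulo $T$;
2. $\delta y(\gamma_i)\ne0$ for all $i$.

We now reverse the order of the choices. Fix cells $\gamma_1,\dots,\gamma_j$ whose boundaries are independent modulo $E$, as property 1 requires, and let $G$ be the span of these boundaries. Condition on all variables except $\xi_{\gamma_1},\dots,\xi_{\gamma_j}$. On the space $F^\perp$, let $\mathcal A$ consist of the rows $u\mapsto\langle z,(L-\lambda)u\rangle$, where $z$ runs over a basis of $(E+G)^\perp$. These rows are deterministic, and
$$\mathcal K(\lambda)=\{u\in F^\perp:(L-\lambda)u\in E+G\}.$$
Choose $z_1,\dots,z_j\in E^\perp$ dual to $b_{\gamma_1},\dots,b_{\gamma_j}$, and set $g_i(\lambda)u=\langle z_i,(L-\lambda)u\rangle$. The only random term in this expression is $w_{\gamma_i}\xi_{\gamma_i}\delta u(\gamma_i)$, so the $g_i$ are independent.

Suppose that $\mathcal B$ and properties 1 and 2 hold. If $u\in\mathcal K(\lambda)$, then $(L-\lambda)u$ lies in $T\cap(E+G)$, which equals $E$ by property 1. Thus every $g_i(\lambda)$ vanishes on $\mathcal K(\lambda)$. Since $y\in\mathcal K(\lambda)$, property 2 shows that this happens for at most one value of $\xi_{\gamma_i}$. Hence $\pi_i(\lambda)\le1-q$ for all $i$.

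Lemma 3.3 and averaging over the cells give
$$(1-2\varepsilon)^j\,\mathbb P(\mathcal B)\le(j+2)N(1-q)^{j-1}.$$
Finally, $(1-q)/(1-2\varepsilon)\le1-q/2$ because $q\ge4\varepsilon$, and $1-q\ge1/2$. ∎

## 6. Zeros of Eigenvectors: Proof of Theorem 2.2

Let $Q$ be the least even integer with $Q\ge\log n/q$. Since $\log n/q\ge2$, we have $Q\le(\log n/q)^2$. We may assume that $n$ is large and that
$$Q\le n^{\kappa/(40d(d+1))},\tag{6.1}$$
since otherwise Theorems 2.1 and 2.2 are vacuous for large $C$. In particular $q\ge4\varepsilon$. Set
$$k=Q^3,\quad t=Q^{16},\quad s=Q^{20},\quad r=s^d/Q^2,\quad \ell=4r/t,\quad K=Q^{40d}.$$
Let $\rho_0$ be the largest power of $1/2$ not exceeding $n^{-d-2}$. A *level* is a power of $1/2$ in $[\rho_0,1/2]$. There are $O(\log n)$ levels, and Lemma 3.4 applies at each of them. Because $d\ge2$ and $Q\ge\log n$,
$$(s+t+\ell)\log n=o(r),\qquad ts^{d-1}\log n=\frac{r\log n}{Q^2}=o(r).\tag{6.2}$$

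### 6.1. Choosing the relations

**Lemma 6.1.** *For each level $\rho$ there is a deterministic family $\mathcal E_\rho$ of sparse $r$-dimensional subspaces of $\mathcal Z$, with*
$$|\mathcal E_\rho|\le\big(C_1/(k\rho)\big)^r$$
*for an absolute constant $C_1$, such that the following holds on $\mathcal N$. If an eigenvector $v$ has more than $K$ zeros, then there are disjoint vertex sets $R$ and $S$ of sizes $t$ and $s$, a level $\rho$, and $E\in\mathcal E_\rho$ such that*
$$v\perp E,\qquad \rho_{e,R}(v)\le2\rho\quad\text{for every ridge }e\subset S.\tag{6.3}$$

*Proof.* We first define the families. Take a $t$-set $R$ and pairwise disjoint ridges $e_1,\dots,e_\ell$ disjoint from $R$. For each $i$, take a subspace $P_i\subset\mathbb R^R$ from the family given by Lemma 3.4 for $\rho$ and the variables $(\xi_{e_i\cup x})_{x\in R}$. Let $E$ be the span of the vectors
$$\sum_{x\in R}c_x\,w_{e_i\cup x}\,b_{e_i\cup x}(e_i)\,b_{e_i\cup x},\qquad c\in P_i,\quad 1\le i\le\ell.$$
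The inner product of such a vector with $v$ is $\sum_xc_xa_{e_i,x}(v)$.

Since $d\ge2$, a ridge consisting of $x\in R$ and $d-1$ vertices of $e_i$ lies in only one of the cells $e_{i'}\cup x'$. The boundaries of these cells are therefore independent, and $\dim E=\ell t/4=r$.

Let $\mathcal E_\rho$ consist of all such spaces. For $\rho=\rho_0$, add every space spanned by $r$ linearly independent boundaries. Each of these spaces is supported on at most $4(d+1)r$ ridges, so it is sparse by (6.1). The number of spaces of the first kind is at most $n^{t+d\ell}(30^4/(k\rho))^r$. The number of the second kind is at most $M^r\le(k\rho_0)^{-r}$. The size bound now follows from (6.2).

Let $v$ be an eigenvector with more than $K$ zeros. On $\mathcal N$ it has at most $\varepsilon M$ zeros. A random set of $d\ell+s+t\le Q^{20d}$ vertices contains on average at most $\varepsilon Q^{20d(d+1)}<1$ of them. So some vertex set $V$ of this size contains no zero of $v$.

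Choose any $t$-set $R\subset V$. Choose $e_1,\dots,e_\ell\subset V\setminus R$ in turn, each maximizing $\rho_{e,R}(v)$ among the ridges in $V\setminus R$ that are disjoint from the earlier ones. Let $S$ consist of the $s$ remaining vertices, and put $\rho_*=\rho_{e_\ell,R}(v)$. Then
$$\rho_{e,R}(v)\le\rho_*\le\rho_{e_i,R}(v)\qquad\text{for all }e\subset S\text{ and }i\le\ell.$$

**Case 1: $\rho_*>\rho_0$.** Take the level $\rho$ with $\rho<\rho_*\le2\rho$. No $a_{e_i,x}(v)$ with $x\in R$ vanishes, so Lemma 3.4 gives subspaces $P_i$ orthogonal to $(a_{e_i,x}(v))_{x\in R}$. The resulting $E$ satisfies (6.3).

**Case 2: $\rho_*\le\rho_0$.** Take $\rho=\rho_0$. It suffices to show that the boundaries of the zeros of $v$ span a space of dimension at least $r$. If they did not, a basis among them would cover fewer than $(d+1)r$ ridges, and these would include every ridge of every zero. A cell is the union of any two of its ridges, so $v$ would have at most $((d+1)r)^2\le K$ zeros, a contradiction. ∎

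### 6.2. Applying the bound on prescribed zeros

Let $\mathcal P$ be the event that, for every $s$-set $S$, every level $\rho$, every $E\in\mathcal E_\rho$ and every $\lambda$,
$$(L-\lambda)y\in E\ \text{ and }\ y\perp F_S\quad\Longrightarrow\quad y=0.\tag{6.4}$$
The spaces $F_S$ are sparse by (6.1), and Fact 3.2 gives $\dim F_S-r\gg rQ^2$. For a given pair $(S,E)$, the exponent in Theorem 2.5 therefore has size $\gg qrQ^2\ge rQ\log n$. There are only $\exp(O(r\log n))$ pairs. Since $Q\to\infty$,
$$\mathbb P(\mathcal N\setminus\mathcal P)\le e^{-r}.\tag{6.5}$$

### 6.3. Redundant equations

Suppose that $\mathcal N$ and $\mathcal P$ hold and that $Lv=\lambda v$, where $v\ne0$ has more than $K$ zeros. Take $R,S,\rho,E$ from Lemma 6.1. Let $W$ be the set of ridges with one vertex in $R$ and $d-1$ vertices in $S$. Then $|W|\le ts^{d-1}=r/Q^2$. Put $j=r-|W|$.

**Claim 6.2.** *There is a set $J$ of $j$ ridges contained in $S$ such that the rows at all ridges of $J$ vanish on*
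$$\mathcal K(\lambda):=\{u\in E^\perp:(L-\lambda)u\text{ is supported on }J\cup W\}.$$

*Proof.* The space $\{y:(L-\lambda)y\in E\}$ is the kernel of a linear map $\mathcal Z\to\mathcal Z/E$, so its dimension is at least $r$. It therefore has a $j$-dimensional subspace $\mathcal Y$ whose members vanish on $W$.

If $y\in\mathcal Y$ vanishes on all ridges in $S$, then $y\perp F_S$, and so $y=0$ by (6.4). Thus there is a set $J$ of $j$ ridges in $S$ for which the restriction map $\mathcal Y\to\mathbb R^J$ is bijective. For $e\in J$, let $y_e\in\mathcal Y$ be the vector that restricts to $\mathbf 1_e$. Then for every $u\in\mathcal K(\lambda)$,
$$((L-\lambda)u)(e)=\langle y_e,(L-\lambda)u\rangle=\langle(L-\lambda)y_e,u\rangle=0 ,$$
since $(L-\lambda)y_e\in E$ and $u\perp E$. ∎

Now fix $R,S,\rho,E$ and $J$, and condition on all variables except the $\xi_{e\cup x}$ with $e\in J$ and $x\in R$. Every ridge of such a cell, other than $e$ itself, belongs to $W$. So the rows outside $J\cup W$ are deterministic, and the rows in $J$ are independent. The common kernel on $E^\perp$ of the deterministic rows is $\mathcal K(\lambda)$.

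Since $v\in\mathcal K(\lambda)$, (6.3) gives $\pi_e(\lambda)\le2\rho$ for every $e\in J$. By Lemma 3.3 and (6.2), the probability that the fixed data arise as above is at most
$$(j+2)N(2\rho)^{j-1}\le(r+2)N\,\rho_0^{-|W|-1}(2\rho)^r=e^{o(r)}(2\rho)^r.$$

There are $e^{o(r)}$ choices for $R$, $S$ and $\rho$. Since $j\ge r/2$, there are at most $(es^d/j)^j\le(6Q^2)^r$ choices for $J$. Lemma 6.1 bounds the number of choices for $E$. The powers of $\rho$ cancel, and the total probability is at most
$$e^{o(r)}\Big(\frac{12\,C_1Q^2}{k}\Big)^r=e^{o(r)}\Big(\frac{12\,C_1}Q\Big)^r\le e^{-r}.$$

Let $\mathcal F$ be the event that every eigenvector has at most $K$ zeros. Combining the last bound with (6.5) and Theorem 2.4, and noting that $r\le n^{1/3}$, we obtain
$$\mathbb P(\mathcal F^c)\le3e^{-r}\le e^{-Q^2}.\tag{6.6}$$
This proves Theorem 2.2. ∎

## 7. Simplicity of the Spectrum: Proof of Theorems 2.1 and 1.2

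Theorem 1.2 is the case of Theorem 2.1 with $H=0$ and Bernoulli weights. To prove Theorem 2.1, we keep the assumptions and notation of Section 6.

For a configuration $\xi$, let $\xi^\sigma$ be the configuration obtained by changing the value of $\xi_\sigma$. Call $\sigma$ *silent* for $\xi$ if some nonzero eigenspace of $L(\xi)$ is entirely orthogonal to $b_\sigma$. On $\mathcal F$ there are at most $NK$ silent cells.

**Lemma 7.1.** *If $\xi\in\mathcal F$ and $L(\xi)$ has a repeated eigenvalue, then $\sigma$ is silent for $\xi^\sigma$ for at least $M-K$ cells $\sigma$.*

*Proof.* Let $V$ be an eigenspace of $L=L(\xi)$ of dimension at least two, with eigenvalue $\lambda$. Fix a nonzero $v\in V$, and let $\sigma$ be one of the at least $M-K$ cells with $\delta v(\sigma)\neq0$. The operator $L'=L(\xi^\sigma)=L\pm w_\sigma b_\sigma b_\sigma^T$ agrees with $L$ on the nonzero space $V\cap b_\sigma^\perp$, so $\lambda$ is an eigenvalue of $L'$. If $L'u=\lambda u$, then
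$$0=\langle(L'-\lambda)u,v\rangle=\pm w_\sigma\,\delta u(\sigma)\,\delta v(\sigma).$$
Hence $u\perp b_\sigma$. ∎

Let $\mathcal D$ be the event that $L$ has a repeated eigenvalue. For each $\sigma$, the map $\xi\mapsto\xi^\sigma$ is a bijection, and $\mathbb P(\xi)\le\mathbb P(\xi^\sigma)/q$. Lemma 7.1 therefore gives
$$(M-K)\,\mathbb P(\mathcal D\cap\mathcal F)\le\frac1q\,\mathbb E\,\#\{\text{silent cells}\}\le\frac{NK+M\,\mathbb P(\mathcal F^c)}q .$$
We have $K\le M/2$, $N/M=(d+1)/(n-d)$ and $1/q\le Q$. Using (6.6), we conclude that
$$\mathbb P(\mathcal D)\ll\frac{QK}n+Qe^{-Q^2}\ll\frac{Q^{40d+1}}n .$$
This proves Theorem 2.1. ∎

*Proof of Corollary 2.3.* If the vectors $L_Y^ib_\sigma$ do not span $\mathcal Z$, then their orthogonal complement is invariant and nonzero, so $\sigma$ is a zero of some eigenvector. On $\mathcal F\setminus\mathcal D$ at most $NK$ cells have this property. The law of $Y$ is invariant under permutations of the vertices, so the probability of the property is the same for every cell. It is therefore at most $\mathbb P(\mathcal D)+\mathbb P(\mathcal F^c)+NK/M$, which gives the claim after enlarging $C$. ∎
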